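# The mixed problem in Lipschitz domains without hypotheses on the interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the mixed Dirichlet–Neumann problem for the Laplacian in a bounded Lipschitz domain, with Hardy space data and with $L^p$ data for $1<p<p_0$. The only assumption is that the Dirichlet set has uniformly positive surface density. The interface may have any dimension, and even positive surface measure. The density condition is necessary among Dirichlet sets that support a scale-invariant Poincaré inequality. For $C^1$ domains with Lipschitz interface we obtain the optimal range $1<p<2$ in every dimension.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain with Lipschitz constant $M$, localization radius $r_0$ and surface measure $\sigma$. Let $D\subset\partial\Omega$ be a nonempty Borel set, let $N=\partial\Omega\setminus D$, and let $\Lambda$ be the boundary of $D$ relative to $\partial\Omega$. Write $\Delta_r(x)=B_r(x)\cap\partial\Omega$ and $\Omega_r(x)=B_r(x)\cap\Omega$. The $L^p$ mixed problem is

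$$
\Delta u=0\ \text{in }\Omega,\qquad u=f_D\ \text{on }D,\qquad \partial_\nu u=f_N\ \text{on }N,\qquad (\nabla u)^*\in L^p(\partial\Omega).\tag{MP$_p$}
$$

The star denotes the nontangential maximal function, and boundary values are nontangential limits $\sigma$-a.e. As in [TOB], the spaces $W^{1,p}(D)$, $H^{1,1}(D)$ and $H^1(N)$ consist of restrictions from the Sobolev, atomic Hardy–Sobolev and atomic Hardy spaces on $\partial\Omega$, with the quotient norms. For $1<p<\infty$ we call (MP$_p$) *solvable* if all data admit a solution with

$$\|(\nabla u)^*\|_{L^p(\partial\Omega)}\le C\big(\|f_D\|_{W^{1,p}(D)}+\|f_N\|_{L^p(N)}\big).$$

### Previous results

The problem was posed in [K, Problem 3.2.15]. Brown [B] treated domains in which $D$ and $N$ meet at an angle less than $\pi$. Ott and Brown [OB] treated general Lipschitz domains with Lipschitz interface. To our knowledge, the best results since then are the following.

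* Taylor, Ott and Brown [TOB, Theorem 1.1] prove uniqueness, solvability with Hardy space data, and solvability for $1<p<p_0$. They assume that $D$ is open and satisfies a corkscrew condition, and that $\Lambda$ is Ahlfors regular of dimension $n-2+\epsilon$ with $\epsilon$ sufficiently small.
* Brown and Croyle [BC] obtain the range $1<p<n/(n-1)$ for $C^{1,1}$ domains with Lipschitz interface. Dong and Li [DL] obtain $1<p<(m+2)/(m+1)$ for Reifenberg flat Lipschitz domains whose interface is close to a Lipschitz graph in $m\le n-2$ variables. This reaches $2$ only for flat interfaces, $m=0$.
* Dong and Ulmer [DU] treat variable coefficients. They retain the corkscrew condition and a hypothesis that $\Lambda$ has dimension close to $n-2$.

### New results

Our geometric hypothesis is that, for some $\kappa\in(0,1]$,

$$\sigma(D\cap\Delta_r(x))\ge\kappa r^{n-1}\qquad(x\in D,\ 0<r\le r_0).\tag{D}$$

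**Theorem 1.**

(a) If $\sigma(D)>0$, then (MP$_p$) has at most one solution for each $p\ge1$.

(b) If (D) holds, then for $f_D\in H^{1,1}(D)$ and $f_N\in H^1(N)$ the problem (MP$_1$) has a solution with
$$\|(\nabla u)^*\|_{L^1}\le C\big(\|f_D\|_{H^{1,1}(D)}+\|f_N\|_{H^1(N)}\big).$$

(c) If (D) holds, then (MP$_p$) is solvable for $1<p<1+c\kappa^b$, where $c,b>0$ depend only on $n$ and $M$.

The corkscrew condition implies (D) [TOB, Lemma 2.3]. Theorem 1 therefore removes the hypothesis on $\Lambda$ from the theorem of [TOB] and weakens the hypothesis on $D$. It covers snowflake interfaces of any dimension. It also covers suitable fat Cantor sets, for which $D$ has no interior and $\Lambda=D$ has positive measure. Neither our exponent nor that of [TOB] is explicit, and we do not compare them.

To state a converse, call $D$ *thick* if there is $K\ge1$ such that, for all $x\in D$, all $0<r\le r_0$, and all $\varphi\in W^{1,2}(\Omega)$ whose trace vanishes a.e. on $D\cap B_{Kr}(x)$,

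$$\int_{\Omega_r(x)}\varphi^2\le Kr^2\int_{\Omega_{Kr}(x)}|\nabla\varphi|^2.\tag{T}$$

This is a capacity density condition written as a Poincaré inequality.

**Theorem 2.**

(a) Condition (D) holds for some $\kappa>0$ if and only if $D$ is thick and (MP$_p$) is solvable for some $p>1$.

(b) In the unit disc, let $p_*(\kappa)$ be the supremum of the $p$ such that (MP$_p$) is solvable for every $D$ satisfying (D). Then $c\kappa\le p_*(\kappa)-1\le C\kappa$ for small $\kappa$.

The next theorem uses the most general geometry allowed in [DL]. Call $(\Omega,D)$ *$\gamma$-flat with Lipschitz interface* if the following holds. For each $x\in\Lambda$ and $r\le r_0$ there are orthonormal coordinates $(y_1,y'',y_n)$ centered at $x$ and an $M$-Lipschitz function $\psi:\mathbb R^{n-2}\to\mathbb R$ such that

$$
\begin{gathered}
B_r\cap\{y_n>\gamma r\}\subset\Omega\cap B_r\subset\{y_n>-\gamma r\},\\
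\Delta_r\cap\{y_1<\psi(y'')-\gamma r\}\subset D,\qquad
\Delta_r\cap\{y_1>\psi(y'')+\gamma r\}\subset N.
\end{gathered}\tag{1.1}
$$

The constant $M$ need not be small.

**Theorem 3.** For every $p_1\in(1,2)$ there is $\gamma=\gamma(n,M,p_1)>0$ such that (MP$_p$) is solvable for $1<p<p_1$ whenever $(\Omega,D)$ is $\gamma$-flat with Lipschitz interface. In particular, suppose that $\partial\Omega$ is $C^1$ and that, near $\Lambda$, the set $D$ is a Lipschitz subgraph in boundary graph coordinates. Then (MP$_p$) is solvable for all $1<p<2$.

The classical example $\operatorname{Re}\sqrt{y_1+iy_n}$ shows that $p=2$ cannot be included. Section 7 extends the $L^p$ estimate of Theorem 1 to variable coefficients.

### Method

The proofs in [OB, TOB, BC, DL] sum local estimates over a Whitney decomposition of $\partial\Omega\setminus\Lambda$, which requires $\Lambda$ to be small. For Theorem 1 we instead prove a pointwise bound for the dual problem (Proposition 3.1). It reduces the mixed problem to the pure Neumann problem.

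The bound is in the spirit of the Bennewitz–Lewis criterion for harmonic measure [BL], and it uses small powers of maximal functions as in [CR]. Theorem 3 also uses Savaré's translation argument [S], as do [BC, DL]. We extract from it decay near $\Lambda$, in place of a Sobolev embedding. The flat model is related to the recent Dahlberg theorem for the fractional Laplacian [CFR], which we do not use.

## 2. Preliminaries

We take $r_0$ so small that, in each ball $B_{C_*r_0}(x)$ with $x\in\partial\Omega$, the domain is the region above an $M$-Lipschitz graph. Here $C_*=C_*(n,M)$ is large. In these coordinates put $A_r(x)=x+re_n$.

A constant is *local* if it depends only on $n$ and $M$. Other constants may depend on $\Omega$, $r_0$, $\kappa$ and the exponents. We write
$$\mathcal Mh(x)=\sup_{r>0}r^{1-n}\int_{\Delta_r(x)}|h|\,d\sigma .$$

Condition (D) extends to $x\in\overline D$, so Lebesgue differentiation gives $\sigma(\overline D\setminus D)=0$. **Whenever (D) holds, we therefore assume that $D$ is closed.** Put
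$$d(X)=\operatorname{dist}(X,D),\qquad \mathcal X=W^{1,2}(\Omega)\cap L^\infty(\Omega),$$
$$V=\{\varphi\in W^{1,2}(\Omega):\varphi=0\text{ a.e. on }D\}.$$
Call $v\in\mathcal X$ *admissible* if $\int_\Omega\nabla v\cdot\nabla\varphi=0$ for every $\varphi\in C_c^\infty(\mathbb R^n\setminus D)$.

We use the following classical facts. In (F2)–(F5) all constants except $C_\Omega$ are local.

**(F1) The pure problems** [JK, V, DK]; see [Mi, MT] for $n=2$ and general topology. Let $1<p\le2$. The Neumann problem with mean-zero data $h\in L^p$ has a solution with $\|(\nabla u)^*\|_p\le C\|h\|_p$. For $h\in L^2$ this is the variational solution. The Dirichlet problem with data $f\in W^{1,p}(\partial\Omega)$ has a solution with $\|(\nabla u)^*\|_p\le C\|f\|_{W^{1,p}}$.

These statements hold for $p=1$ with data in $H^1$ and $H^{1,1}$ respectively. In the latter case, also $\|\partial_\nu u\|_{H^1}\le C\|f\|_{H^{1,1}}$.

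If $u$ is harmonic and $(\nabla u)^*\in L^1$, then $u$ and $\nabla u$ have nontangential limits a.e. Moreover $\|(u-u(X_0))^*\|_1\le C\|(\nabla u)^*\|_1$ for fixed $X_0\in\Omega$.

**(F2) Harmonic measure** [Da; K, Chapter 1]. A harmonic $v\in\mathcal X$ satisfies $v(X)=\int v\,d\omega^X$. There are $b,\alpha>0$ with the following properties. For $x\in\partial\Omega$, $r\le r_0$ and $A=A_r(x)$,

$$\omega^A(E)\ge c\big(r^{1-n}\sigma(E)\big)^b\qquad(E\subset\Delta_r(x)),\tag{2.1}$$

$$\int|\phi|\,d\omega^A\le C\sum_{\substack{R=2^kr\le r_0\\ k\ge0}}\Big(\frac rR\Big)^\alpha\Big(R^{1-n}\int_{\Delta_R(x)}\phi^2\,d\sigma\Big)^{1/2}+C_\Omega r^\alpha\|\phi\|_{L^2(\partial\Omega)}.\tag{2.2}$$

Estimate (2.2) is Dahlberg's $L^2$ bound for the Poisson kernel combined with boundary Hölder decay.

**(F3) Estimates at the Neumann boundary.** Flattening, even reflection and the De Giorgi–Nash–Moser theory show that an admissible $v$ is continuous on $\overline\Omega\setminus D$. For $X\in\overline\Omega$ and $0<t\le\rho\le\min(d(X),r_0)$,
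$$\operatorname{osc}_{\Omega_t(X)}v\le C(t/\rho)^\beta\sup_{\Omega_\rho(X)}|v|,$$
where $\beta>0$. If $v\ge0$ on $\Omega_\rho(X)$, then $\sup_{\Omega_{c\rho}(X)}v\le C\inf_{\Omega_{c\rho}(X)}v$. The same reflection shows that variational solutions of Poisson's equation with bounded source and zero Neumann data are bounded.

**(F4) Poincaré and trace inequality.** For $x\in\partial\Omega$, $r\le r_0$ and $\varphi\in W^{1,2}(\Omega)$, there is a number $\bar\varphi$ such that
$$\int_{\Omega_r(x)}|\varphi-\bar\varphi|^2+r\int_{\Delta_r(x)}|\varphi-\bar\varphi|^2\,d\sigma\le Cr^2\int_{\Omega_{Cr}(x)}|\nabla\varphi|^2.$$
In particular, (D) implies (T) with $K=K(n,M,\kappa)$.

**(F5) Local Dirichlet regularity** ([TOB, Lemma 4.3] and Caccioppoli's inequality). Let $x\in\partial\Omega$ and $\rho\le r_0$. Suppose that $w\in W^{1,2}(\Omega)$ is harmonic in $\Omega_\rho(x)$ and vanishes on $\Delta_\rho(x)$. Then its weak normal derivative on $\Delta_{c\rho}(x)$ is a function, and
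$$\int_{\Delta_{c\rho}(x)}|\partial_\nu w|^2\,d\sigma\le C\rho^{-3}\int_{\Omega_\rho(x)}w^2.$$

## 3. The pointwise estimate

Assume (D). By (2.1), there is $c_0=c\kappa^b\in(0,1)$ such that
$$\omega^{A_r(x)}(D)\ge c_0\qquad(x\in D,\ r\le r_0).\tag{3.1}$$

**Proposition 3.1.** There is an exponent $q=C(n,M)/c_0>2$ such that every admissible $v$ satisfies
$$|v(X)|^q\le C\int_D\frac{d(X)}{|X-y|^n}\,|v(y)|^q\,d\sigma(y)\qquad(X\in\overline\Omega\setminus D).\tag{3.2}$$

*Proof.* We choose $\theta=1/q$ and $r_1\in(0,r_0]$ below. Put $h=|v|^q1_D$ and
$$Ph(X)=\int_D\frac{d(X)}{|X-y|^n}h(y)\,d\sigma(y),\qquad \lambda=r_1^{-1}\sup_{\{d\ge r_1\}}|v|^q,$$
with $\lambda=0$ if that set is empty. For $\varepsilon>0$ define
$$m=Ph+\lambda d+\varepsilon,\qquad \Theta=\sup_{\overline\Omega\setminus D}\frac{|v|}{m^\theta}.$$
Since $v$ is bounded, $\Theta<\infty$. We will bound $\Theta$ independently of $v$ and $\varepsilon$.

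Where $d\ge r_1$ we have $|v|\le m^\theta$. So fix $X$ with $r=d(X)\in(0,r_1)$. Choose $x\in D$ with $|X-x|=r$, and let $A=A_r(x)$. In Steps 1–3, unspecified constants other than $C_\Omega$ are local and independent of $q$.

*Step 1: an average of $m$.* Define $F=h$ on $D$ and $F=m$ on $N$. We claim that, for suitable $r_1$,
$$\int F^{\theta_0}\,d\omega^A\le\big(C_1m(X)\big)^{\theta_0},\qquad\theta_0=\min(1/4,\alpha/2).\tag{3.3}$$

Since $|X-y|\le r+|x-y|$,
$$m(X)\ge\int_D\frac{r\,h(y)}{(r+|x-y|)^n}\,d\sigma(y)+\lambda r+\varepsilon.\tag{3.4}$$
Let $R\ge r$ and $h_R=h1_{\Delta_{2R}(x)}$. Then (3.4) gives
$$R^{1-n}\|h_R\|_1\le C(R/r)m(X).$$

Let $z\in N\cap\Delta_R(x)$. Every $y\in D$ satisfies $|z-y|\ge d(z)$, so summing over dyadic annuli gives $Ph_R(z)\le C\mathcal Mh_R(z)$. Also $d(z)\le R$, and $|z-y|\ge(r+|x-y|)/3$ when $|x-y|\ge2R$. By (3.4), the remaining terms of $m(z)$ are at most $C(R/r)m(X)$. Using Lebesgue differentiation on $D$, we obtain
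$$F\le C\mathcal Mh_R+C(R/r)m(X)\quad\text{a.e. on }\Delta_R(x).$$

The weak $(1,1)$ bound for $\mathcal M$ and Kolmogorov's inequality now yield
$$\Big(R^{1-n}\int_{\Delta_R(x)}F^{1/2}\,d\sigma\Big)^2\le C\frac Rr\,m(X).$$
The constant is local for $R\le r_0$. For $R=2\operatorname{diam}\Omega$ the same estimate holds with $C_\Omega$.

Apply (2.2) to $\phi=F^{\theta_0}$. Hölder's inequality, with $2\theta_0\le1/2$, gives
$$\int F^{\theta_0}\,d\omega^A\le\Big(C\sum_{k\ge0}2^{-k(\alpha-\theta_0)}+C_\Omega r^{\alpha-\theta_0}\Big)m(X)^{\theta_0}.$$
Choose $r_1$ with $C_\Omega r_1^{\alpha-\theta_0}\le1$. This proves (3.3).

*Step 2: a gain at $A$.* Suppose $\theta\le\theta_0/2$. We have $|v|=F^\theta$ on $D$ and $|v|\le\Theta F^\theta$ on $N$. By Hölder's inequality, (3.3) and (3.1),
$$
\begin{aligned}
|v(A)|&\le\big(C_1m(X)\big)^\theta\big[1+\Theta\,\omega^A(N)^{1-\theta/\theta_0}\big]\\
&\le\big(C_1m(X)\big)^\theta\big[1+\Theta(1-c_0/2)\big].
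\end{aligned}\tag{3.5}
$$

*Step 3: transferring the gain to $X$.* Let $H=4(M+1)$. Join $X$ to $A$ by the polygonal path through $X+Hre_n$ and $x+Hre_n$. On the first segment,
$$d(X+te_n)\ge\max\big(r-t,\ t/\sqrt{1+M^2}\big)\ge cr.$$
The other two segments stay at distance at least $cr$ from $\partial\Omega$. Hence, for a large local $C_0$, the $(r/C_0)$-neighborhood of the path in $\overline\Omega$ lies in
$$W=\{Y\in\overline\Omega:|Y-x|\le C_0r,\ d(Y)\ge r/C_0\}.$$
By (F3), there is a local $c_1\in(0,1)$ such that every admissible $w$ which is nonnegative on $W$ satisfies $w(X)\ge c_1w(A)$.

For $Y\in W$ and $y\in D$ we have $d(Y)\le C_0d(X)$ and $|X-y|\le C|Y-y|$. Thus $m\le C_2m(X)$ on $W$, and we may take $C_2\ge\max(C_1,2)$.

Put $Q=(C_2m(X))^\theta$. Both functions $\Theta Q\pm v$ are admissible and nonnegative on $W$. By (3.5), their values at $A$ are at least $Q(c_0\Theta/2-1)$. Therefore
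$$|v(X)|\le C_2^\theta\,m(X)^\theta\big[(1-c_0c_1/2)\Theta+1\big].$$

Take $\theta=c\,c_0$, with $c$ local and so small that $\theta\le\theta_0/2$ and $C_2^\theta\le1+c_0c_1/4$. Taking the supremum over $X$ gives
$$\Theta\le(1-c_0c_1/4)\Theta+2.$$
Hence $\Theta\le\Theta_0:=8/(c_0c_1)$. Letting $\varepsilon\to0$, we get
$$|v|^q\le\Theta_0^q(Ph+\lambda d).\tag{3.6}$$

*Step 4: removing $\lambda$.* Suppose $\lambda>0$, and let $t=r_1/(2\Theta_0^q)$. The maximum of $|v|$ on $\overline\Omega\cap\{d\ge t\}$ is attained on $\{d=t\}$. Otherwise, by (F3), the set of maximum points of $v$ or of $-v$ would be a nonempty proper open and closed subset of $\overline\Omega$. So (3.6) gives
$$r_1\lambda\le\Theta_0^q\,t^{1-n}\|h\|_1+r_1\lambda/2.$$
Thus $\lambda\le C\|h\|_1$. Since $d(X)\|h\|_1\le(\operatorname{diam}\Omega)^nPh(X)$, estimate (3.2) follows from (3.6). ∎

## 4. Proof of Theorem 1

### Uniqueness

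We use the truncation device familiar from elliptic equations with $L^1$ data.

**Lemma 4.1.** Let $u$ be harmonic with $(\nabla u)^*\in L^1$. If $\Phi\in C^1(\mathbb R)$ is bounded and nondecreasing, then
$$\int_\Omega\Phi'(u)|\nabla u|^2=\int_{\partial\Omega}\Phi(u)\,\partial_\nu u\,d\sigma.$$

*Proof.* The identity holds on Verchota's smooth domains $\Omega_j\uparrow\Omega$ [V, Theorem 1.12]. Their boundaries are parametrized over $\partial\Omega$ by maps that converge nontangentially to the identity. The Jacobians are uniformly bounded and tend to $1$ a.e., and the normals converge a.e.

The left sides converge by monotone convergence. The right sides converge by dominated convergence, with majorant $C\|\Phi\|_\infty(\nabla u)^*$. ∎

If $u$ solves (MP$_1$) with zero data, take $\Phi=\arctan$. The boundary integrand vanishes a.e., so $u$ is constant. Since $\sigma(D)>0$, the constant is zero. This proves (a). The same argument gives uniqueness up to constants for the Neumann problem.

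### Reduction to the Neumann problem

Assume (D). The Dirichlet integral is coercive on $V$. For $g\in\mathcal X$, let $Sg$ be the unique function with
$$Sg-g\in V,\qquad\int_\Omega\nabla Sg\cdot\nabla\varphi=0\quad(\varphi\in V).$$
It depends only on the trace of $g$ on $D$. Testing with truncations shows that $Sg$ lies between the essential infimum and supremum of that trace. In particular $Sg$ is admissible, and $S1=1$.

By Proposition 3.1, $|Sg|\le C\mathcal M(|g|^q1_D)^{1/q}$ on $N$. Since $Sg=g$ on $D$, for every $s\in(q,\infty)$ we have
$$\|Sg\|_{L^s(\partial\Omega)}\le C\|g\|_{L^s(D)}\qquad(g\in\mathcal X).\tag{4.1}$$

**Proposition 4.2.** If $1<p\le2$ and (4.1) holds with $s=p'$, then (MP$_p$) is solvable.

*Proof.* Extend $S$ to a bounded operator on $L^{p'}(\partial\Omega)$, and let $T$ be its adjoint on $L^p(\partial\Omega)$. By (4.1), $S$ annihilates functions supported in $N$, so $Tf=0$ on $N$. Since $S1=1$, the function $f-Tf$ has mean zero.

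For mean-zero $h$, let $U[h]$ be the Neumann solution from (F1), normalized by $\int_DU[h]\,d\sigma=0$. We claim that, for every $f\in L^p(\partial\Omega)$,
$$U[f-Tf]=0\quad\text{a.e. on }D.\tag{4.2}$$

By continuity, we may assume that $f$ is bounded. Let $w\in V$ satisfy $\int\nabla w\cdot\nabla\varphi=\int_{\partial\Omega}f\varphi\,d\sigma$ for all $\varphi\in V$. For $g\in\mathcal X$,
$$\int_\Omega\nabla w\cdot\nabla g=\int_\Omega\nabla w\cdot\nabla(g-Sg)=\int_{\partial\Omega}(f-Tf)g\,d\sigma.\tag{4.3}$$

Let $\zeta\in C_c^\infty(\Omega)$ have mean zero. Let $z$ solve $\int\nabla z\cdot\nabla\varphi=\int\zeta\varphi$ for all $\varphi\in W^{1,2}(\Omega)$. By (F3), $z\in\mathcal X$. The identity
$$\int_\Omega\zeta\,U[h]=\int_{\partial\Omega}hz\,d\sigma$$
holds for mean-zero $h\in L^2$, and hence for mean-zero $h\in L^p$ by continuity. Using (4.3) with $g=z$, we find
$$\int_\Omega\zeta\,U[f-Tf]=\int_\Omega\nabla w\cdot\nabla z=\int_\Omega\zeta w.$$
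Thus $U[f-Tf]-w$ is constant, and the normalization makes the constant zero. This proves (4.2).

Given $f_D$ and $f_N$, let $u_1$ solve the Dirichlet problem for an extension of $f_D$ of comparable norm. Extend $f_N$ to $\partial\Omega$ in the same way, and put $f=f_N-\partial_\nu u_1$. Then
$$u=u_1+U[f-Tf]\tag{4.4}$$
solves (MP$_p$), and (F1) gives the estimate. ∎

Thus (MP$_p$) is solvable for $1<p<q'$. Since $q'>1+1/q=1+c\kappa^b$, part (c) follows.

### Hardy space data

Fix $s>q$ and $p=s'$. Let $a$ be an $H^1(\partial\Omega)$ atom supported in $\Delta_r(x)$. Then $\int Ta\,d\sigma=0$ and $\|Ta\|_p\le Cr^{(1-n)/s}$. We claim that there is $\eta>0$ such that, for $16r\le R\le\operatorname{diam}\Omega$,
$$\|Ta\|_{L^p(\Delta_{2R}(x)\setminus\Delta_R(x))}\le C(r/R)^\eta R^{(1-n)/s}.\tag{4.5}$$

Let $g$ be Lipschitz and supported in $B_{4R}(x)\setminus B_{R/2}(x)$, with $\|g\|_{L^s(\partial\Omega)}\le R^{(n-1)/s}$. By (3.2) and Hölder's inequality,
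$$|Sg|^q\le C\min(1,d/R)\quad\text{on }(\overline\Omega\setminus D)\cap B_{R/4}(x).$$
Also $Sg=0$ a.e. on $D\cap B_{R/4}(x)$.

Put $\rho=\sqrt{rR}/4\ge r$. If $d(x)\le\rho$, then $|Sg|\le C(\rho/R)^{1/q}$ a.e. on $\Delta_r(x)$. If $d(x)>\rho$, then (F3) gives $\operatorname{osc}_{\Delta_r(x)}Sg\le C(r/\rho)^\beta$. Since $a$ has mean zero and $\|a\|_1\le1$, in either case
$$\Big|\int g\,Ta\,d\sigma\Big|=\Big|\int a\,Sg\,d\sigma\Big|\le C(r/R)^\eta,\qquad\eta=\tfrac12\min(\beta,1/q).$$
Duality gives (4.5). Thus $Ta$ is a fixed multiple of a molecule, and $\|Ta\|_{H^1}\le C$ by [CW].

By (F1), Neumann uniqueness and (4.2), the function $U[a-Ta]$ solves the mixed problem with data $(0,a|_N)$ and satisfies $\|(\nabla U[a-Ta])^*\|_1\le C$.

For general data, define $u_1$ and $f$ as in (4.4), using extensions in $H^{1,1}$ and $H^1$. By (F1), $f\in H^1(\partial\Omega)$. Write $f=\sum\lambda_ja_j$ with $\sum|\lambda_j|\le2\|f\|_{H^1}$, and set
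$$u=u_1+\sum_j\lambda_jU[a_j-Ta_j].$$
The nontangential maximal functions of the terms and of their gradients are summable in $L^1$. So the boundary conditions pass to the limit, and (b) follows. ∎

## 5. Proof of Theorem 2

### Part (a)

Condition (D) implies thickness by (F4), and solvability by Theorem 1. Conversely, assume (T) and solvability for some $p>1$. Constants may now depend on $K$ and on the solvability constant.

First, there is $\tau\in(0,1/4)$ such that
$$D\cap B_{KR}(x)\not\subset B_{\tau R}(x)\qquad(x\in D,\ R\le r_0).$$
Indeed, if the inclusion holds, apply (T) to
$$\varphi(Y)=\min\Big(1,\frac{\log^+(|Y-x|/(\tau R))}{\log(1/(2\tau))}\Big).$$
This gives $cR^n\le CR^n/\log(1/(2\tau))$, which is false for small $\tau$. Consequently, for $x\in D$ and small $r$, there is $y\in D$ with $2r\le|x-y|\le Cr$.

Let $\chi$ equal $1$ on $B_{r/2}(x)$ and $0$ outside $B_r(x)$, with $0\le\chi\le1$ and $|\nabla\chi|\le C/r$. Let $u$ solve (MP$_p$) with $f_D=\chi$ and $f_N=0$. Apply Lemma 4.1 with $\Phi(t)=t$ on $[-j,j]$, and let $j\to\infty$. This gives
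$$\mathcal E:=\int_\Omega|\nabla u|^2\le\int_D\chi\,\partial_\nu u\,d\sigma\le C\sigma(D\cap\Delta_r(x))^{1/p'}\,r^{(n-1)/p-1}.\tag{5.1}$$
In particular $u\in W^{1,2}(\Omega)$, and its trace equals its nontangential limit.

With $\rho=r/(2K)$, condition (T) yields
$$\int_{\Omega_\rho(x)}(u-1)^2+\int_{\Omega_\rho(y)}u^2\le Cr^2\mathcal E.$$
Apply (F4) on a ball of radius $Cr$ containing both sets. We obtain $r^n[(\bar u-1)^2+\bar u^2]\le Cr^2\mathcal E$, so $\mathcal E\ge cr^{n-2}$.

Now (5.1) gives $\sigma(D\cap\Delta_r(x))\ge cr^{n-1}$ for small $r$. After decreasing $c$, this holds for all $r\le r_0$. ∎

### Part (b)

In the disc, the explicit Poisson kernel gives (3.1) with $c_0=c\kappa$. The lower bound follows from Propositions 3.1 and 4.2.

For the upper bound, fix an integer $m\ge4$. We construct a set $D$ satisfying (D) with $\kappa=c/m$ for which solvability forces $p\le m/(m-2)$.

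*Construction.* We define decreasing sets $D_j$, each a finite union of closed arcs. The arcs are either *permanent* or *active*. The active arcs of $D_j$ have a common length $\ell_j$, and their union is $E_j$. Start with $D_0=E_0$, a half circle.

Let $S_j$ be the operator $S$ for $D_j$. Define the probability measure $\mu_j$ on $D_j$ by $S_jg(0)=\int g\,d\mu_j$ for Lipschitz $g$. Proposition 3.1 shows that $\mu_j\ll\sigma$. We will maintain
$$\mu_j(E_i)>\tfrac12(1-1/m)^i\qquad(0\le i\le j).\tag{5.2}$$

Divide each active arc into $m$ equal subarcs, and make one of least $\mu_j$-measure permanent. Let $E_j'$ be the union of the others, so that $\mu_j(E_j')\ge(1-1/m)\mu_j(E_j)$. Divide each of those other subarcs into an even number of arcs of length $\ell_{j+1}$. Keep every second one as an active arc and discard the rest. This defines $D_{j+1}$.

We claim that $\mu_{j+1}\to\mu_j$ weakly as $\ell_{j+1}\to0$. For Lipschitz $g$, the functions $S_{j+1}g$ are uniformly bounded, and their energies are at most that of $S_jg$. Let $v$ be a weak subsequential limit in $W^{1,2}$. The traces converge in $L^2$, while $1_{D_{j+1}}$ converges weakly to a function that is at least $1/2$ on $D_j$. Hence $v=g$ a.e. on $D_j$, and minimality of the energy gives $v=S_jg$. This proves the claim.

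Since $\mu_j$ has no atoms, the measures of fixed finite unions of arcs converge. Also $\mu_{j+1}(E_{j+1})=\mu_{j+1}(E_j')$. We can therefore choose $\ell_{j+1}$ so small that (5.2) holds at stage $j+1$. Put $D=\bigcap_jD_j$.

*Density.* Given $x\in D$ and $r\le r_0$, take the largest $j$ with $x\in E_j$ and $\ell_j\ge r$.

If $x\notin E_{j+1}$, then $x$ lies in a permanent arc of length at least $\ell_j/m\ge r/m$.

If $x\in E_{j+1}$, then $\ell_{j+1}<r$, so $\Delta_r(x)$ contains the active arc of stage $j+1$ through $x$. Its parent has length at least $r$. The parent is tiled by its permanent subarc and by arcs of length $2\ell_{j+1}$, each containing a permanent arc of length $\ell_{j+1}/m$.

In both cases $\sigma(D\cap\Delta_r(x))\ge cr/m$.

*The limit measure.* Let $S$ and $\mu$ correspond to $D$. Any weak subsequential limit $v$ of $S_jg$ equals $g$ a.e. on $D$. It is admissible, because a compact set disjoint from $D$ is disjoint from $D_j$ for large $j$. Proposition 3.1 applied to $v-Sg$ gives $v=Sg$. Thus $\mu_j\to\mu$ weakly. Since $E_i$ is closed,
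$$\mu(E_i)\ge\tfrac12(1-1/m)^i,\qquad\text{while}\qquad\sigma(E_i)\le\pi2^{-i}.$$

Suppose (MP$_p$) is solvable. For bounded $f$, uniqueness identifies the solution with data $(0,f|_N)$ as $U[f-Tf]$. Hence $\|Tf\|_p\le C\|f\|_p$. Duality and the mean value property give $|Sg(0)|\le C\|g\|_{p'}$, so $\mu(E_i)\le C2^{-i/p'}$. Letting $i\to\infty$, we obtain
$$\frac1{p'}\le\log_2\frac m{m-1}\le\frac2m.$$
Taking $m=\lfloor c/\kappa\rfloor$ completes the proof. ∎

## 6. Proof of Theorem 3

Assume (1.1) with $\gamma\le1/10$, and put $\delta=\operatorname{dist}(\cdot,\Lambda)$. In (1.1) we have $|\psi(0)|\le\gamma r$, since $x\in\Lambda$. There is a boundary point $z=(-r/2,0,z_n)$ with $|z_n|\le\gamma r$, and $\Delta_{cr}(z)\subset D$. Moreover, by connectedness of the local graph,
$$y\in D,\quad t\le\min(\delta(y),r_0)\quad\Longrightarrow\quad\Delta_{ct}(y)\subset D.\tag{6.1}$$
These two observations give (D) with a local $\kappa$. Replacing $D$ by its closure preserves (1.1).

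Call $w\in W^{1,2}(\Omega)$ a *null solution* in an open set $O$ if $w=0$ a.e. on $D\cap O$ and $\int\nabla w\cdot\nabla\varphi=0$ for all $\varphi\in V$ that vanish outside a compact subset of $O$. The space $V$ is stable under truncation and multiplication by cutoffs. Hence null solutions satisfy Caccioppoli's inequality and Moser's local $L^2$–$L^\infty$ estimate, with local constants.

### Decay near the interface

**Lemma 6.1.** There is a local constant $C_3$ with the following property. For each $\tau\in(0,1/10]$, if $\gamma\le\gamma(n,M,\tau)$, then every null solution $w$ in $B_r(x)$, with $x\in\Lambda$ and $r\le r_0$, satisfies
$$\int_{\Omega_{r/2}(x)\cap\{\delta<\tau r\}}w^2\le C_3\tau^3\log^2(1/\tau)\int_{\Omega_r(x)}w^2.$$

*Proof.* All constants in this proof are local.

*The flat model.* Let $\psi$ be $M$-Lipschitz, and put
$$D_\infty=\{y_n=0,\ y_1\le\psi(y'')\},\qquad\Lambda_\infty=\{y_n=0,\ y_1=\psi(y'')\}.$$
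Suppose that $\|w\|_{W^{1,2}(B_{3/4}^+)}\le C$ and that $w$ has zero trace on $D_\infty\cap B_{3/4}$. Suppose also that $\int_{B_{3/4}^+}\nabla w\cdot\nabla\varphi=0$ for all $\varphi\in C_c^\infty(B_{3/4}\setminus D_\infty)$.

This identity extends to $W^{1,2}$ functions with compact support in $B_{3/4}$ and zero trace on $D_\infty$. To see this, translate such a function slightly in the direction $e_1$. Then split it by a cutoff into a function in $W_0^{1,2}(B_{3/4}^+)$ and one supported away from $D_\infty$.

Let $\chi$ be a radial cutoff, equal to $1$ on $B_{1/2}$ and supported in $B_{2/3}$. Put $v=\chi w$ and $F=-2\nabla\chi\cdot\nabla w-w\Delta\chi$. Since $\partial_n\chi=0$ on $\{y_n=0\}$,
$$\int_{\mathbb R^n_+}\nabla v\cdot\nabla\varphi=\int_{\mathbb R^n_+}F\varphi$$
for every $\varphi\in W^{1,2}(\mathbb R_+^n)$ vanishing on $D_\infty$. For $t>0$ the translate $v_t=v(\cdot-te_1)$ vanishes on $D_\infty$ and has the same energy as $v$. Following [S], we get
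$$\|\nabla v-\nabla v_t\|_2^2=2\int\nabla v\cdot\nabla(v-v_t)=2\int F(v-v_t)\le Ct.\tag{6.2}$$

Let $J(t)$ be the $L^2$ norm of $\nabla v$ on the slab $\{y_n>0,\ |y_1-\psi(y'')|<t\}$. Up to a null set, the slab with parameter $2t$ is the disjoint union of the translates of this slab by $\pm te_1$. By (6.2), the norm of $\nabla v$ on each translate is at least $J(t)-C\sqrt t$. Hence
$$\frac{J(t)}{\sqrt t}\le\frac{J(2t)}{\sqrt{2t}}+C.$$
Iteration gives $J(t)\le C\sqrt t\,(1+\log^+(1/t))$.

Cover the $2\tau$-neighborhood of $\Lambda_\infty$ in $\mathbb R^n_+$ by half-balls of radius $4\tau$ centered on $\Lambda_\infty$, with bounded overlap. The function $v$ vanishes on a fixed fraction of the flat face of each. Poincaré's inequality gives
$$\int_{B_{1/2}^+\cap\{\operatorname{dist}(\cdot,\Lambda_\infty)<2\tau\}}w^2\le C\tau^2J(C\tau)^2\le C_4\tau^3\log^2(1/\tau).\tag{6.3}$$

*Compactness.* Take $C_3=2C_4$, and suppose the lemma fails for some $\tau$. After rescaling, there are counterexamples $(\Omega_j,D_j,w_j)$ with $r=1$, $\gamma_j\to0$ and $\int_{\Omega_j\cap B_1}w_j^2=1$. By the Caccioppoli and Sobolev inequalities, $\nabla w_j$ is bounded in $L^2(\Omega_j\cap B_{9/10})$, and $w_j$ is bounded in $L^s(\Omega_j\cap B_{4/5})$ for some $s>2$.

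Pass to a subsequence along which $\psi_j\to\psi$ locally uniformly and the harmonic functions $w_j$ converge locally uniformly in $B_1^+$ to $w$. Then, in $L^2(B_{4/5})$,
$$w_j1_{\Omega_j}\to w1_{\{y_n>0\}}\ \text{ strongly},\qquad 1_{\Omega_j}\nabla w_j\rightharpoonup1_{\{y_n>0\}}\nabla w\ \text{ weakly}.$$
Each $\varphi\in C_c^\infty(B_{3/4}\setminus D_\infty)$ vanishes on $D_j$ for large $j$. So $w$ satisfies the equation of the flat model.

By (1.1), every point of $D_\infty\cap B_{3/4}$ is a limit of points of $D_j$. For small $t$, take a $t$-net in $D_\infty\cap B_{3/4}$ and apply (T) with radius $3t$ at nearby points of $D_j$. Summing and letting $j\to\infty$ gives
$$\int_0^t\int_{D_\infty\cap B_{3/4}}w(y',y_n)^2\,dy'\,dy_n\le Ct^2.$$
Thus $w$ has zero trace on $D_\infty\cap B_{3/4}$, and (6.3) applies.

For large $j$, the set $B_{1/2}\cap\{\delta_j<\tau\}$ lies in the $2\tau$-neighborhood of $\Lambda_\infty$. The strong convergence and (6.3) now contradict the choice of $w_j$. ∎

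**Lemma 6.2.** Let $1<p<2$. If $\gamma\le\gamma(n,M,p)$, then $\sigma(\Lambda)=0$, and every null solution $w$ in $B_r(x)$, with $x\in D$ and $r\le r_0$, satisfies
$$\|\partial_\nu w\|_{L^p((D\setminus\Lambda)\cap B_{r/4}(x))}\le Cr^{\frac{n-1}p-1-\frac n2}\|w\|_{L^2(\Omega_r(x))}.$$

*Proof.* Put $\epsilon=(2-p)/4$ and $I(t,\rho)=\int_{\Omega_\rho(x)\cap\{\delta<t\}}w^2$. Apply Lemma 6.1 on balls of radius $t$ centered at the points of a maximal $t/4$-separated subset of $\Lambda$. If $\rho+2t\le r$, this gives
$$I(\tau t,\rho)\le C\tau^3\log^2(1/\tau)\,I(t,\rho+2t).$$
If $\gamma\le\tau$, then (1.1) also shows that, for $z\in\Lambda$ and $t\le r_0$, the set $\Lambda\cap B_t(z)$ can be covered by $C\tau^{2-n}$ balls of radius $\tau t$ centered on $\Lambda$.

Both constants $C$ are local. Choose $\tau$ so that $C\log^2(1/\tau)\le\tau^{-\epsilon}$, and then choose $\gamma$. Iterating both statements from scale $r/8$ gives, for $t\le r$,
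$$I(t,r/2)\le C(t/r)^{3-\epsilon}\int_{\Omega_r(x)}w^2,$$
$$\sigma\big(\Delta_r(x)\cap\{\delta<t\}\big)\le C(t/r)^{1-\epsilon}r^{n-1}.$$
In particular $\sigma(\Lambda)=0$.

For $t=2^{-j}r$ with $j\ge4$, let $G_t=D\cap B_{r/4}(x)\cap\{t\le\delta<2t\}$. By (6.1), (F5) and a covering with bounded overlap,
$$\int_{G_t}|\partial_\nu w|^2\,d\sigma\le Ct^{-3}I(3t,r/2)\le C(t/r)^{-\epsilon}r^{-3}\int_{\Omega_r(x)}w^2.$$
Hölder's inequality then yields
$$\int_{G_t}|\partial_\nu w|^p\,d\sigma\le C(t/r)^{1-p/2-\epsilon}\,r^{n-1-p-np/2}\,\|w\|_{L^2(\Omega_r(x))}^p.$$
The exponent of $t/r$ is positive, so we may sum over $j$. The part where $\delta\ge r/8$ is estimated directly by (F5). ∎

### Completion of the proof

Take $p=p_1$ in Lemma 6.2, and let $q$ be as in Proposition 3.1. We will prove (4.1) for every $s>p'$.

*Step 1: decay at $D$.* Let $u$ be a null solution in $B_R(y)$, where $y\in D$, and suppose $|u|\le1$ there. We claim that
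$$|u(X)|\le C(|X-y|/R)^{1/q}\qquad(X\in\Omega_R(y)).\tag{6.4}$$

Let $g_0$ be Lipschitz with $0\le g_0\le1$, equal to $0$ on $B_\rho(y)$ and to $1$ outside $B_{2\rho}(y)$. By (3.2),
$$|1-Sg_0(Y)|^q\le C(\rho/|Y-y|)^{n-1}\qquad(|Y-y|\ge4\rho).$$
Taking $\rho=cR$ with $c$ small gives $Sg_0\ge1/2$ outside $B_{R/2}(y)$. Testing with $(\pm u-2Sg_0)^+1_{B_R(y)}\in V$ shows that $|u|\le2Sg_0$ in $\Omega_R(y)$. By (3.2) again, $|Sg_0|^q\le Cd/\rho$ on $\Omega_{\rho/2}(y)$. This proves (6.4), which is trivial outside $B_{\rho/2}(y)$.

*Step 2: localized data.* Let $x\in D$ and $R\le r_0/8$. Let $g\in\mathcal X$ vanish outside $B_R(x)$, and put
$$[g]=\Big(R^{1-n}\int_D|g|^{p'}\,d\sigma\Big)^{1/p'}.$$
We claim that
$$|Sg(X)|\le C(d(X)/R)^{1/q}[g]\qquad(X\in N,\ |X-x|\ge10R).\tag{6.5}$$

Let $\zeta$ be bounded, supported in $\mathcal A=\Omega_{8R}(x)\setminus B_{4R}(x)$, and zero near $D$. Let $w\in V$ solve $\int\nabla w\cdot\nabla\varphi=\int\zeta\varphi$ for all $\varphi\in V$. Testing with $w$ and using (T), we get
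$$\|w\|_{L^2(\Omega_{8R}(x))}\le CR^2\|\zeta\|_2.$$

By (3.2), there is $k\in L^{q'}(D)$ such that $\int_\Omega\zeta\,S\varphi=\int_Dk\varphi\,d\sigma$ for all $\varphi\in\mathcal X$. As in (4.3),
$$\int_\Omega\nabla w\cdot\nabla\varphi=\int_\Omega\zeta\varphi-\int_Dk\varphi\,d\sigma.$$
Thus $k=-\partial_\nu w$ on $(D\setminus\Lambda)\cap B_{4R}(x)$. Since $w$ is a null solution in $B_{4R}(x)$ and $\sigma(\Lambda)=0$, Lemma 6.2 gives
$$\Big|\int_\Omega\zeta\,Sg\Big|\le\|k\|_{L^p(D\cap B_R(x))}\|g\|_{L^{p'}(D)}\le CR^{n/2}\|\zeta\|_2[g].$$

Hence $\|Sg\|_{L^2(\mathcal A)}\le CR^{n/2}[g]$. Moser's estimate gives $|Sg|\le C[g]$ on $\Omega_{7R}(x)\setminus B_{5R}(x)$. Testing with $(\pm Sg-C[g])^+1_{\Omega\setminus B_{6R}(x)}$ extends this bound to $\Omega\setminus B_{5R}(x)$.

This proves (6.5) when $d(X)\ge R$. When $d(X)<R$, apply (6.4) at a point $y\in D$ nearest to $X$.

*Step 3: summation.* Fix $X\in N$. Cover $D$ by finitely many balls $B_{R_i}(x_i)$ with $x_i\in D$ and $R_i=c|X-x_i|$. Here $c\le1/10$ is so small that $c\operatorname{diam}\Omega\le r_0/8$. We can arrange that, for each $j\ge0$, at most $C$ of the centers satisfy $2^j\le|X-x_i|/d(X)<2^{j+1}$.

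Let $\{\chi_i\}$ be a smooth partition of unity on $D$ subordinate to this cover. For $g\in\mathcal X$ we have $Sg=\sum_iS(\chi_ig)$, so (6.5) gives
$$|Sg(X)|\le C\sum_{j\ge0}2^{-j/q}\,\mathcal M(|g|^{p'}1_D)(X)^{1/p'}.$$
Thus (4.1) holds for all $s>p_1'$. Proposition 4.2 gives the first assertion of Theorem 3.

For the second assertion, replace the $C^1$ boundary graph near $x\in\Lambda$ by its tangent plane. The error on $B_r(x)$ is $o(r)$, uniformly in $x$. The image of the Lipschitz subgraph in this plane is stable under addition of a cone of fixed aperture, so it is again a Lipschitz subgraph with a uniform constant. After enlarging $M$ once, (1.1) therefore holds for any $\gamma>0$, provided $r_0$ is small enough. ∎

## 7. Variable coefficients

Let $L=-\operatorname{div}\mathbf A\nabla$, where $\mathbf A$ is real, bounded, measurable and uniformly elliptic, but not necessarily symmetric. Let $\widetilde N$ be the nontangential maximal function formed with $L^2$ averages over Whitney balls [KP]. A solution $u\in W^{1,2}(\Omega)$ has *conormal derivative* $h$ if $\int\mathbf A\nabla u\cdot\nabla\varphi=\int_{\partial\Omega}h\varphi\,d\sigma$ for all Lipschitz $\varphi$.

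As in [DU], we assume estimates for the two pure problems, for solutions in $W^{1,2}(\Omega)$:

* $(N)_p$: $\|\widetilde N(\nabla u)\|_p\le C\|h\|_p$ whenever $u$ has conormal derivative $h\in L^p$.
* $(R)_p$: $\|\widetilde N(\nabla u)\|_p\le C\|u\|_{W^{1,p}(\partial\Omega)}$ whenever $u$ has Lipschitz trace.

**Theorem 4.** Suppose that (D) holds and that the elliptic measure of $L^*$ belongs to $A_\infty(\sigma)$. Then there is $p_0>1$ with the following property. If $1<p<p_0$ and $(N)_p$ and $(R)_p$ hold, then for Lipschitz $f_D$ and bounded $f_N$ the variational solution of the mixed problem satisfies
$$\|\widetilde N(\nabla u)\|_p\le C\big(\|f_D\|_{W^{1,p}(\partial\Omega)}+\|f_N\|_{L^p(N)}\big).$$

The $A_\infty$ hypothesis is itself a standard consequence of $(R)_p$; see [KP].

*Proof.* The proof of Proposition 3.1 used the equation only through (F2) and (F3). Fact (F3) holds for $L^*$ by the same reflection. Under the $A_\infty$ hypothesis, (F2) holds for $L^*$ with the exponent $2$ in (2.2) replaced by some finite $\ell$, and with constants depending on $L$; see [K, KKPT]. Taking $\theta_0=\min(1/(2\ell),\alpha/2)$ in Step 1 proves (3.2) for $L^*$.

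Define $S$ for $L^*$ by the Lax–Milgram lemma. Then (4.1) holds, so $T=S^*$ is bounded on $L^p$ for $1<p<p_0:=q'$.

Let $u_1$ be the Dirichlet solution with data $f_D$. By $(R)_p$ and [KP, Theorem 3.1], it has a conormal derivative $h_1$ with $\|h_1\|_p\le C\|f_D\|_{W^{1,p}}$. The identity defining $h_1$ extends to test functions in $\mathcal X$ by bounded approximation.

Put $w=u-u_1\in V$ and $f=(f_N-h_1)1_N$. For Lipschitz $g$ we have $\int\mathbf A\nabla w\cdot\nabla Sg=0$, and therefore
$$\int_\Omega\mathbf A\nabla w\cdot\nabla g=\int_{\partial\Omega}f(g-Sg)\,d\sigma=\int_{\partial\Omega}(f-Tf)g\,d\sigma.$$
So $w$ has conormal derivative $f-Tf\in L^p$, and $(N)_p$ completes the proof. ∎
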